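# Proof that long-range many-body interaction destroys localization at polynomial lengths and times

Claude

*Autonomous unpublished manuscript*

**Strong disorder $W$ localizes a single excitation if the interaction $J/r^a$ falls off faster than $1/r^d$ in $d$ dimensions.[1] At a finite density of excitations, counting resonant spin pairs suggests that localization nevertheless fails for $a<2d$,[2] beyond the length $L_*=(W/J)^{1/(2d-a)}$ and the time $t_*=J^{-1}(W/J)^{a/(2d-a)}$.[2–7] This prediction rests on heuristic estimates and simulations of short chains. Here we prove such a breakdown for spins with independent random couplings at infinite temperature, for all $d\le a<2d$ and with exponents arbitrarily close to the predicted ones. Beyond these scales no basis of dressed spin states, however constructed, retains the properties of localized states to a fixed small accuracy. In particular, typical exact eigenstates lose a fixed amount of overlap when the parameters of one spin are changed, however strong the disorder. The proof uses no perturbation expansion, no assumption on level statistics and no thermal inclusion.**

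The origin of the exponent $2d$ is simple. A region of size $\ell$ offers about $\ell^{2d}$ flip-flop transitions. If their energies were independent, the smallest would be about $W/\ell^{2d}$, which falls below the coupling $J/\ell^a$ when $\ell>L_*$. Burin[2] argued that the resulting resonant pairs interact and delocalize energy. Later work extended the criterion to unequal exponents[3] and studied transport[5] and finite-size scaling.[4,6,7] It predicts a critical disorder $W_c\sim JL^{2d-a}\ln L$.[6] Avalanches are expected to destroy localization for larger $a$ too, but at superpolynomial lengths and on the assumption that a rare region thermalizes.[7,8]

The counting is not a proof. For $a>d$ a region of size $L_*$ already contains many strong short-range resonances. They shift the transition energies by much more than $W/\ell^{2d}$, so the true energies might avoid zero, or approach it only in rare states. Rigorous work on many-body localization has mostly treated the localized side with short-range interactions,[9] and we know of no proof of the scales $L_*$ and $t_*$. We argue by contradiction, as Aizenman and Warzel did for resonant delocalization of one particle.[10] Localization itself gives enough control of the energies to produce resonances, scale by scale, until they violate level repulsion.

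Consider spins 1/2 with Pauli matrices $X_i,Y_i,Z_i$ on a periodic cubic lattice of side $L$, with $\hbar=1$ and

$$H(\omega)=\sum_i h_iZ_i+\sum_{i<j}\big[U_{ij}Z_iZ_j+V_{ij}(X_iX_j+\mu Y_iY_j)\big].\tag{1}$$

The case $\mu=0$ is the Hamiltonian of Ref. [2], and $\mu=1$ is the flip-flop model of Ref. [6]. We allow any $0\le\mu\le1$. The parameters $\omega$ are independent, with $h_i$ uniform in $(-W,W)$ and $U_{ij},V_{ij}$ uniform in $(-J/r_{ij}^a,J/r_{ij}^a)$. We assume $W\ge J$ and $d\le a<2d$. To *redraw* spin $x$ means to replace $h_x$ and all $U_{xj},V_{xj}$ by independent copies, and we call the result $\omega^x$. The Hilbert space has dimension $M=2^{L^d}$.

Fix an observation time $T$, and identify a normalized state with its trajectory $\psi(t)=e^{-iHt}\psi$ for $0\le t\le T$. For two unit-vector functions of time, write $\alpha\simeq\beta$ with *accuracy* $\rho$ and *detuning* $\theta$ if, for some constant $\gamma$,

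$$\|\alpha(t)-e^{i(\gamma-\theta t)}\beta(t)\|\le\rho\qquad(0\le t\le T).\tag{2}$$

For eigenstates this means that the vectors are close and $\theta$ is their energy difference. Accuracies and detunings add when such relations are chained. For small $\rho$ the detuning is unique up to $O(1/T)$, and a trajectory is close to at most one member of an orthonormal basis. We call $\psi$ *polarized* at $x$ with accuracy $\rho$ if $\|(Z_x-z_x)\psi(t)\|\le\rho$ for one sign $z_x$ and all $0\le t\le T$.

Let $B(\omega)$ be any measurable[11] assignment of an orthonormal basis to each sample, with members evolving under $H(\omega)$. It may be the eigenbasis or the output of any dressing procedure. We call $B$ **$(\delta,T)$-localized** if, for every $x$, the following hold with accuracy $\delta$ and with probability at least $1-\delta$ over $\omega$, $\omega^x$ and a uniformly chosen $\psi\in B(\omega)$:

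- (i) $\psi$ is polarized at $x$.
- (ii) $X_x\psi\simeq$ a member of $B(\omega)$.
- (iii) $\psi\simeq$ a member of $B(\omega^x)$.

Thus a spin keeps its orientation, it can be flipped coherently, and a local change of the sample only alters the phase velocity of the state. These are the properties expected of weakly dressed local integrals of motion.[12] When all $V_{ij}=0$, product states have them exactly for all $T$.

**Theorem 1.** *For every $\eta>0$ there are $\delta>0$ and $C_\eta$, depending only on $d,a,\eta$, such that no $B$ is $(\delta,T)$-localized if*

$$L\ge C_\eta(W/J)^{\frac1{2d-a}+\eta},\qquad JT\ge C_\eta(W/J)^{\frac a{2d-a}+\eta}.\tag{3}$$

For exact eigenstates this gives a statement with no reference to time. Define

$$F=\mathbb E\max_{\psi'}|\langle\psi'|\psi\rangle|^2,\qquad G=\mathbb E\max_{\varphi}|\langle\varphi|X_x|\psi\rangle|^2.$$

Here $\psi$ is a uniformly chosen eigenstate of $H(\omega)$, and the maxima run over all eigenstates $\psi'$ of $H(\omega^x)$ and $\varphi$ of $H(\omega)$. Because of the maximum, mere level crossings do not reduce $F$, unlike the overlap in the statistical orthogonality catastrophe.[13]

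**Theorem 2.** *There is $\delta'(d,a,\eta)>0$ such that, whenever $L$ satisfies Eq. (3), $\min(F,G)\le1-\delta'$. For $\mu=0$, $F\le1-\delta'$.*

We begin the proofs with three lemmas. Constants $C$ and those in $O(\cdot)$ depend only on $d$ and $a$. All accuracies in the lemmas are $O(\rho)$, with $\rho$ sufficiently small. We write $K=X_iX_j$, and $\langle A\rangle_\psi$ for the time average of $\langle\psi(t)|A|\psi(t)\rangle$.

**Lemma 1 (energy shifts).** *Let $\psi,\psi'$ be trajectories of $H$ and $H+\Delta$, with $\psi'\simeq\psi$ and detuning $\theta$. Then*

$$\theta=\langle\Delta\rangle_\psi+O(\rho\|\Delta\|+1/T).\tag{4}$$

*If also $K\psi\simeq\varphi$ and $K\psi'\simeq\varphi'$, with detunings $f,f'$ and trajectories $\varphi,\varphi'$ of the respective Hamiltonians, then*

$$f'-f=\langle\Delta-K\Delta K\rangle_\psi+O(\rho\|\Delta\|+1/T).\tag{5}$$

*Proof.* The overlap $g=\langle\psi(t)|\psi'(t)\rangle$ equals $e^{i(\gamma-\theta t)}(1+O(\rho))$ and obeys $i\dot g=\langle\psi|\Delta|\psi'\rangle$. Hence $i\dot g/g=\langle\psi|\Delta|\psi\rangle+O(\rho\|\Delta\|)$, and integration gives Eq. (4). Chaining gives $\varphi'\simeq\varphi$ with detuning $\theta+f-f'$. Apply Eq. (4) to this relation, use $\langle\Delta\rangle_\varphi=\langle K\Delta K\rangle_\psi+O(\rho\|\Delta\|)$, and subtract. ∎

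The next lemma plays the role of Wegner's estimate.[14] Say that a Hamiltonian has a *$D$-resonance on $(b,i,j)$*, where $b$ is a given trajectory, if it has trajectories $\psi,\varphi$ with these properties:

- $\psi\simeq b$;
- $\psi$ is polarized at $i$ and $j$ with opposite signs;
- $K\psi\simeq\varphi$ with detuning at most $3D$ in modulus.

**Lemma 2 (counting and level repulsion).** *Let $D\ge1/T$, and fix $b,i,j$ and all parameters not mentioned.*

*(a) The probability over $h_j$ that some Hamiltonian within norm distance $8D$ of $H$ has a $D$-resonance on $(b,i,j)$ is at most $CD/W$.*

*(b) The probability over $h_j$ and $V_{ij}$ that $H$ itself has one is at most $CD^2r_{ij}^a/(WJ)$.*

*Proof.* (a) Take two values of $h_j$ for which the event occurs, differing by $\lambda$. The two Hamiltonians differ by $\lambda Z_j+O(D)$. Equation (5) gives $2|\lambda|\le CD+C\rho|\lambda|$, so $|\lambda|\le CD$.

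(b) Now the difference is $\Delta=\lambda Z_j+\lambda'P$ with $P=X_iX_j+\mu Y_iY_j$. Since $P$ commutes with $K$ and $\langle P\rangle_\psi=O(\rho)$, Eqs. (4) and (5) give $|\lambda|+|\theta|\le C(D+\rho|\lambda'|)$. Opposite polarizations imply $P\psi=(1+\mu)K\psi+O(\rho)$. The overlap $g=\langle\varphi(t)|\psi'(t)\rangle$ is $O(\rho)$ at all times, but

$$i\dot g=(1+\mu)\lambda'e^{i\gamma'-i(f+\theta)t}+O\big(\rho(|\lambda|+|\lambda'|)\big).$$

If $|\lambda'|$ exceeded a large multiple of $D$, the phase would be nearly constant for $0\le t\le1/|\lambda'|\le T$. Then $g$ would change by at least $1/2$, which is impossible. So $|\lambda|,|\lambda'|\le CD$, and the event occupies an area at most $CD^2$. ∎

A *matching* in a graph is a set of edges with no common vertex.

**Lemma 3.** *Suppose a random multigraph has on average at least $pM$ edges, and $\mathbb E\sum_v\deg(v)^2\le AM$. Then its largest matching has mean size at least $p^2M/(8A)$.*

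*Proof.* Deleting the edges at vertices of degree above $2A/p$ removes at most $pM/2$ edges on average. Choose the remaining edges greedily. Each choice eliminates at most $4A/p$ edges. ∎

We now set up the scaling argument. Suppose that $B$ is $(\delta,T)$-localized. Fix an integer $n>d/(2d-a)$, and take a cube of side $\ell=k^n\le L$, with integer $k\ge32$ and $N=\ell^d$ sites, such that

$$\frac WJ\,\ell^{a-2d}k^d\le\varepsilon,\qquad \frac1T\le\varepsilon\frac W{N^2}.\tag{6}$$

We shall reach a contradiction when $\delta$ and $\varepsilon$ are small enough in terms of $d,a,n$. Spins outside the cube remain in the Hamiltonian throughout.

Divide the cube into nested cubes of side $k^m$, $m=0,\dots,n$, called cubes of level $m$. In each cube of level $m\ge1$ mark one site as its *center*. At least $N/2$ sites are not centers. These will be split into two fixed sets $I$ and $I'$.

For each such site $j$, redraw in turn the spin $j$ and the $n$ centers of the cubes containing it. Let $R_j$ be the basis assigned by $B$ to the resulting sample. Its trajectories do not depend on the original parameters of any redrawn spin. By (iii), all members of $B(\omega)$ except a mean fraction $(n+1)\delta$ are close to a member of $R_j$, with accuracy $(n+1)\delta$.

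A *pair* $(\psi,\varphi;i,j)$ consists of $\psi,\varphi\in B(\omega)$, $i\in I$ and $j\in I'$ such that:

- $K\psi\simeq\varphi$;
- $\psi$ is polarized oppositely at $i$ and $j$;
- $\psi\simeq b$ for some $b\in R_j$.

The triple $(b,i,j)$ determines the pair, and we regard the pair as an edge between $\psi$ and $\varphi$. A pair of *level $m$* has accuracy $(n+3+4m)\delta$ and detuning of modulus at most

$$D_m=\frac{c_0W}{Nk^{dm}},\tag{7}$$

where the constant $c_0\ge1$ is fixed below. We put $\rho=(5n+3)\delta$. By Eq. (6), every error $O(1/T)$ is much smaller than $D_n$. From now on averages include all redrawn parameters and a uniform choice of the cube $Q$ of the level under discussion.

**Proposition.** *There are $p_0,\dots,p_n>0$, depending only on $d$, $a$ and the level, with the following property for small $\delta$ and $\varepsilon$. The level-$m$ pairs with $j$ in a level-$m$ cube $Q$ contain a matching of mean size at least $p_mM$.*

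The use of matchings is essential. It ensures that resonances involve a fixed fraction of all states, so they cannot hide among the exceptional states allowed by (i)–(iii).

*Proof for level 0.* Take $\chi\in B(\omega)$ satisfying (ii) at $j$. Let $X_j\chi\simeq\chi_j\in B(\omega)$, with detuning $\Omega_j$. Differentiating $\langle\chi_j|X_j|\chi\rangle$ as in Lemma 1 gives

$$|\Omega_j|\le\frac CT+\frac CT\int_0^T\|[H,X_j]\chi(t)\|\,dt.$$

The mean square of the integrand over the basis and the disorder is at most $C(W^2+J^2\sum_l r_{jl}^{-2a})\le CW^2$. So for a suitable constant $c_1\ge1$, the probability that $|\Omega_j|>c_1W$ is at most $1/4$.

Call a non-center site $j$ *good* for $\chi$ if (i) and (ii) hold there, $|\Omega_j|\le c_1W$, and $\chi_j$ is close to a member of $R_j$. The map $\chi\mapsto\chi_j$ is injective, so each site is good with probability at least $3/4-(n+2)\delta\ge1/2$.

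Sort the good sites by their polarization and by intervals of $\Omega_j$ of width $D_0$. With $c_0=64c_1$ there are at most $N/8$ classes. The mean number of good sites is at least $N/4$, so we can form on average $N/16$ disjoint couples within classes. A random division of the sites separates each couple with probability $1/2$. Hence some fixed division $I,I'$ separates at least $N/32$ couples on average.

A separated couple gives the level-0 pair $(\chi_j,\chi_i;i,j)$, with detuning $\Omega_i-\Omega_j$. We obtain on average at least $MN/32$ pairs. For fixed $j$ their first states are distinct, but their second states might coincide.

To bound such coincidences, redraw spin $i$ in the sample defining $R_j$, and call the new basis $R_{ij}$. Discard a pair if its $b$ is not close to a member of $R_{ij}$ with accuracy $\delta$. This property of $(b,i,j)$ has probability at most $\delta$ and does not involve $h_j$. By Lemma 2(a), we discard on average at most $C\delta MN^2D_0/W\le C\delta MN$ pairs. At least $MN/64$ remain.

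Suppose two remaining pairs $(\psi,\varphi;i,j)$ and $(\psi',\varphi;i',j)$ share their second state, so that $i\ne i'$. Both are determined by $i,i',j$ and the member $c\in R_{ij}$ close to $\psi$. This $c$ depends on neither $h_i$ nor $h_j$. Compare two values of $(h_i,h_j)$ at which this happens for the same $c$, differing by $(\lambda_i,\lambda_j)$. By Eq. (5), the two detunings change by

$$\pm2(\lambda_i-\lambda_j)\quad\text{and}\quad\pm2\lambda_j,$$

with errors $O(\rho|\lambda_i|+\rho|\lambda_j|+1/T)$. Therefore $|\lambda_i|,|\lambda_j|\le CD_0$, and the event has probability at most $C(D_0/W)^2$. This is an estimate of Minami's type.[14] Summing over $c,i,i'$ gives at most $CM$ coincidences for each $j$. The graph belonging to a random site $j$ thus has at least $M/64$ edges on average, and $\mathbb E\sum\deg^2\le CM$. Lemma 3 gives $p_0$.

*Passage from level $m$ to level $m+1$.* Here the longitudinal interaction enters. Let $Q$ have level $m+1$, center $x$, and subcubes $Q_y$, $y=1,\dots,s$, where $s=k^d$. Put $D=D_m$ and $D'=D_{m+1}=D/s$. We vary the couplings

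$$u=(u_l),\qquad u_l=U_{xl},\quad l\in Q\cap I',$$

with everything else fixed. The range of each $u_l$ has length at least $J(\sqrt d\,k^{m+1})^{-a}$. Since $a\ge d$ and $m\le n-1$,

$$\frac{D}{\text{range of }u_l}\le C\frac WJ\ell^{-d}k^{(a-d)m+a}\le C\frac WJ\ell^{a-2d}k^d\le C\varepsilon.\tag{8}$$

Let $R=B(\omega^x)$. Neither $R$ nor any $R_j$ with $j\in Q$ depends on $u$. Call $\beta\in R$ *present* at $u$ if some member of $B(\omega)$ is close to it with accuracy $\delta$, and let $\theta_\beta(u)$ be the detuning. By Eq. (4), the function

$$g_\beta(u)=\theta_\beta(u)-\sum_l u_l\langle Z_xZ_l\rangle_\beta$$

changes by at most $C\rho|u-u'|_1+C/T$ between any two points where $\beta$ is present. Extend it to all $u$ by McShane's formula,[15]

$$\tilde g_\beta(u)=\inf_{u':\ \beta\text{ present}}\big[g_\beta(u')+C\rho|u-u'|_1\big],$$

taking $\tilde g_\beta=0$ if $\beta$ is never present. This function has Lipschitz constant $C\rho$. Adding back the linear term gives a function $\tilde\theta_\beta$ that equals $\theta_\beta+O(1/T)$ wherever $\beta$ is present.

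A *link* $e=(\beta,\beta';i,j)$, with $j\in Q$, is defined like a pair, but with $\beta,\beta'\in R$ and with $\beta$ also polarized at $x$. Its accuracy is $(n+5+4m)\delta$, and its detuning $f_e^0$ is unrestricted. The set of links does not depend on $u$. Put

$$f_e(u)=f_e^0+\tilde\theta_\beta(u)-\tilde\theta_{\beta'}(u).$$

If both ends are present, the link gives a pair in $B(\omega)$ with the accuracy required at level $m+1$ and detuning $f_e(u)+O(1/T)$.

The operator $K$ anticommutes with $Z_xZ_j$ and commutes with all the other $Z_xZ_l$. So, with a fixed sign for each link and for small $\rho$,

$$|f_e(u)-f_e(u')\mp2(u_j-u_j')|\le\tfrac12|u-u'|_1.\tag{9}$$

Each link is therefore tuned mainly by its own coupling $u_j$.

Call a link *active* at $u$ if both ends are present and $|f_e(u)|\le2D$. Let $q_y(\beta,u;r)$ count the links with $j\in Q_y$ and an end at $\beta$ that are active at some $u'$ with $|u'-u|_1\le r$. Distinct links have distinct triples $(b,i,j)$, so Lemma 2(a) gives

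$$\mathbb E\sum_\beta q_y(\beta,u;8D)\le CMNk^{dm}\frac DW\le CM.\tag{10}$$

Call an active link with $j\in Q_y$ a *source* at $u$ if $q_y(\,\cdot\,,u;8D)\le A$ at both ends and $u_j$ is at least $2D$ from the ends of its range. The constant $A$ is chosen next.

Each pair in the level-$m$ matching of $Q_y$ gives a source, with three kinds of exception:

1. One of its states fails (i) or (iii) at $x$. This removes at most $\delta M$ pairs on average, since a state occurs only once in a matching.
2. One end has $q_y>A$. By Eq. (10) this removes at most $CM/A$.
3. The coupling $u_j$ is too near the end of its range. This condition does not involve $h_j$, so Lemma 2(a) and Eq. (8) bound the loss by $C\varepsilon M$.

Choose $A$ to be a large multiple of $1/p_m$, and take $\delta,\varepsilon$ small. The mean number of sources in $Q$ is then at least $sp_mM/2$.

We next tune the sources into sharper resonance. Call $e$ a *hit* at $u$ if $|f_e(u)|\le D'/2$ and $e$ is a source at a point differing from $u$ only in $u_j$, by at most $2D$. Along a line in the direction $u_j$, Eq. (9) shows that $f_e$ is monotone, with slope between $3/2$ and $5/2$ in modulus. Its source points therefore fill a length at most $8D/3$. If there is any source point, its hits fill a length at least $2D'/5$ inside the allowed range. Since $u_j$ is uniform and $D'=D/s$,

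$$\mathbb E(\text{number of hits})\ge\frac{3}{20s}\cdot\frac{sp_mM}2\ge\frac{p_mM}{20}.\tag{11}$$

It remains to show that the hits are spread over many states. Fix $\beta$, and let $d_y(u)$ count the hits at $\beta$ with $j\in Q_y$. The source points of two such hits are within $4D$ of each other, so $d_y\le A$.

Now take links $e,e'$ at $\beta$ from different subcubes $y,y'$, tuned by $u_j$ and $u_l$. Fix the other coordinates. By Eq. (9), two points of the $(u_j,u_l)$ plane at which both links are hits lie within $\ell^1$ distance $2D'$. Such points therefore fill an area at most $4D'^2$.

Suppose such a point exists. The allowed points $w$ within $D$ of it in both coordinates fill an area at least $D^2$. Each such $w$ is within $4D$ of a source point of $e$. Hence

$$e\text{ is counted in }q_y(\beta,w;4D),\qquad q_y(\beta,w;4D)\le A.\tag{12}$$

The same holds for $e'$ and $y'$. Let $\kappa_e(w)$ be the indicator of the two conditions in Eq. (12). Comparing the areas gives

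$$\mathbb P_u(e,e'\text{ both hits})\le4s^{-2}\,\mathbb E_u[\kappa_e\kappa_{e'}].$$

The sum of $\kappa_e$ over the links at $\beta$ from one subcube is at most $A$. Thus $\mathbb E_u\sum_{y\ne y'}d_yd_{y'}\le4A^2$. With $\deg=\sum_yd_y$, we also have $\sum_yd_y^2\le A\deg\le(A^2+\deg^2)/2$. Together these give

$$\mathbb E_u\deg^2\le9A^2.\tag{13}$$

By Eqs. (11) and (13) and Lemma 3, the hits contain a matching of mean size at least $2p_{m+1}M$, where $2p_{m+1}=(p_m/20)^2/(72A^2)$.

Finally, delete from this matching the links with an end that is not present at $u$. By (iii), with $\omega$ and $\omega^x$ exchanged, this removes at most $\delta M\le p_{m+1}M$ links on average. The rest give disjoint pairs with detuning at most $D'/2+O(1/T)\le D'$. This proves the Proposition. ∎

We can now prove Theorem 1. At level $n$ the Proposition gives on average at least $p_nM$ pairs with detuning at most $D_n=c_0W/N^2$. But $R_j$ depends on neither $h_j$ nor $V_{ij}$, so Lemma 2(b) applies to each of the at most $MN^2$ triples $(b,i,j)$. Therefore

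$$p_n\le CN^2\frac{D_n^2\ell^a}{WJ}\le C\frac WJ\ell^{a-2d}\le C\varepsilon.\tag{14}$$

This is false for small $\varepsilon$.

Take the smallest $k\ge32$ that satisfies the first condition in Eq. (6). Then

$$\ell\le C_n(W/J)^{1/(2d-a-d/n)},$$

and the second condition requires only $T\ge\ell^{2d}/(\varepsilon W)$. As $n\to\infty$, the exponents of $W/J$ in $\ell$ and $JT$ tend to $1/(2d-a)$ and $a/(2d-a)$. Choosing $n$ large in terms of $\eta$ gives Eq. (3). ∎

To prove Theorem 2, take $B$ to be the eigenbasis. It is almost surely unique up to phases, because the discriminant of $H$ is a nonzero polynomial in $\omega$. Suppose $1-F\le\delta_1^4$. By Markov's inequality and translation invariance, (iii) holds at every site and for all $T$, with accuracy and failure probability $O(\delta_1)$.

Consider any two samples that each have the original distribution and differ only in the parameters of $x$. Their eigenbases agree to the same accuracy, because both can be compared with a third, freshly redrawn sample.

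For $\mu=0$, the Hamiltonian $X_xHX_x$ is such a sample, since it only reverses $h_x$ and the $U_{xj}$. This gives (ii). For general $\mu$, (ii) follows instead if $1-G\le\delta_1^4$.

Similarly, $Z_xHZ_x$ only reverses the $V_{xj}$. So $Z_x\psi$ is close to an eigenstate $\varphi$, with probability $1-O(\delta_1)$. If $\varphi=\psi$, we have (i).

Suppose $\varphi\ne\psi$. Redraw $h_x$ alone, changing it by $\lambda$. Except with probability $O(\delta_1)$, the new Hamiltonian has an eigenstate $\varphi'$ close to $\varphi$, and

$$(E_{\varphi'}-E_\psi)\langle\varphi'|\psi\rangle=\lambda\langle\varphi'|Z_x|\psi\rangle.\tag{15}$$

The right side has modulus at least $|\lambda|/2$, while $\langle\varphi'|\psi\rangle=O(\delta_1)$. Also $|E_{\varphi'}-E_\varphi|\le2|\lambda|$ and $|E_\varphi-E_\psi|\le2\|[H,Z_x]\psi\|$. The last norm has mean square $O(J^2)$, so it is below $J/\sqrt{\delta_1}$ except with probability $O(\delta_1)$.

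Equation (15) then forces $|\lambda|\le C\sqrt{\delta_1}\,J$, which has probability $O(\sqrt{\delta_1})$ since $W\ge J$. The eigenbasis is thus $(C\sqrt{\delta_1},T)$-localized for every $T$. For small $\delta_1$ this contradicts Theorem 1. ∎

To summarize, for $d\le a<2d$ localization in the sense of (i)–(iii) requires either $W\ge JL^{2d-a-o(1)}$ or an observation time below $J^{-1}(W/J)^{a/(2d-a)+o(1)}$. In the infinite-size limit it fails at every $W\ge J$. Since the basis is arbitrary, no refinement of the dressing transformation can postpone the failure. The argument also covers unequal longitudinal and transverse exponents.[16]

For couplings with the dipolar decay $a=3$ in three dimensions, the length and time bounds are $(W/J)^{1/3}$ and $W/J^2$, up to arbitrarily small powers. In two dimensions they are $W/J$ and $W^3/J^4$. For the quadrupolar decay $a=5$ in three dimensions they are $W/J$ and $W^5/J^6$.

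The theorems give a fixed loss of accuracy, which is independent of $W$ and $L$ but is small and depends on $\eta$. They do not establish complete loss of overlap, thermalization or a nonzero conductivity. The proof uses continuously distributed independent couplings, and it does not resolve the logarithm of Ref. [6] or treat $a\ge2d$. That the exponents in Eq. (3) cannot be lowered is the prediction of Refs. [4–7], and proving it remains open.

1. Anderson, P. W. Absence of diffusion in certain random lattices. *Phys. Rev.* **109**, 1492 (1958).

2. Burin, A. L. Energy delocalization in strongly disordered systems induced by the long-range many-body interaction. arXiv:cond-mat/0611387 (2006). For interacting resonant pairs in glasses see Burin, A. L., Kagan, Yu., Maksimov, L. A., Polishchuk, I. Ya. *Phys. Rev. Lett.* **80**, 2945 (1998).

3. Yao, N. Y. et al. Many-body localization in dipolar systems. *Phys. Rev. Lett.* **113**, 243002 (2014).

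4. Burin, A. L. Many-body delocalization in a strongly disordered system with long-range interactions: finite-size scaling. *Phys. Rev. B* **91**, 094202 (2015).

5. Gutman, D. B. et al. Energy transport in the Anderson insulator. *Phys. Rev. B* **93**, 245427 (2016).

6. Tikhonov, K. S., Mirlin, A. D. Many-body localization transition with power-law interactions: statistics of eigenstates. *Phys. Rev. B* **97**, 214205 (2018).

7. Gopalakrishnan, S., Huse, D. A. Instability of many-body localized systems as a phase transition in a nonstandard thermodynamic limit. *Phys. Rev. B* **99**, 134305 (2019).

8. De Roeck, W., Huveneers, F. Stability and instability towards delocalization in many-body localization systems. *Phys. Rev. B* **95**, 155129 (2017).

9. Imbrie, J. Z. *J. Stat. Phys.* **163**, 998 (2016); De Roeck, W., Giacomin, L., Huveneers, F., Prośniak, O. arXiv:2408.04338; McDonough, B. T., Lemm, M., Lucas, A. arXiv:2510.11831. For a recent introduction see Huveneers, F. arXiv:2609.39462.

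10. Aizenman, M., Warzel, S. *J. Eur. Math. Soc.* **15**, 1167 (2013); *Comm. Pure Appl. Math.* **69**, 2195 (2016). The strategy of assuming localization and then counting resonances by a second-moment estimate comes from these works.

11. At the cost of an arbitrarily small increase in $\delta$, one may take $B$ constant on the boxes of a fine grid. For finite $T$, all sets and choices in the proof can then be taken subanalytic, hence measurable.

12. Serbyn, M., Papić, Z., Abanin, D. A. *Phys. Rev. Lett.* **111**, 127201 (2013); Huse, D. A., Nandkishore, R., Oganesyan, V. *Phys. Rev. B* **90**, 174202 (2014). Stability of eigenstates under a local perturbation is used as a criterion in Serbyn, M., Papić, Z., Abanin, D. A. *Phys. Rev. X* **5**, 041047 (2015).

13. Khemani, V., Nandkishore, R., Sondhi, S. L. *Nature Phys.* **11**, 560 (2015); Deng, D.-L., Pixley, J. H., Li, X., Das Sarma, S. arXiv:1508.01270.

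14. Wegner, F. *Z. Phys. B* **44**, 9 (1981); Minami, N. *Commun. Math. Phys.* **177**, 709 (1996). The many-body versions needed here are proved in the text.

15. McShane, E. J. Extension of range of functions. *Bull. Amer. Math. Soc.* **40**, 837 (1934).

16. Let $U_{ij}$ decay with an exponent $a'\ge a$, and stop the induction at $m=\lfloor an/a'\rfloor$. Equations (8) and (14) then both require $W/J\le\varepsilon\ell^{\,d-a+ad/a'-O(1/n)}$. Localization therefore fails at polynomial scales whenever $d/a+d/a'>1$, which is the extended-pair criterion proposed in Ref. [3].
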